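\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\lae}{\lambda_{\textup{e}}}
\newcommand{\lao}{\lambda_{\textup{o}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Partial fractions and Hall--Littlewood functions]
{Partial fractions and Warnaar's identity for
Hall--Littlewood symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Warnaar's two-parameter Hall--Littlewood summation with a
single partial fraction expansion, which produces the three-term
recurrence of the Rogers--Szeg\H{o} polynomials. The proof needs no
Pieri rule, no branching rule and no previously known case of the
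summation.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Among the oldest summations for the Schur functions $s_\la$ are those
of Schur and Littlewood \cite{Littlewood50}, which include
\begin{equation*}
\sum_{\la} s_{\la}(x)=
\prod_{i\geq 1}\frac{1}{1-x_i}\prod_{i<j}\frac{1}{1-x_ix_j}
\qquad\text{and}\qquad
\sum_{\la\text{ even}} s_{\la}(x)=\prod_{i\leq j}\frac{1}{1-x_ix_j}.
\end{equation*}
The first sum runs over all partitions, and the second over those
without odd parts. Macdonald \cite[Ch.~III.5, Examples 1--4]{Macdonald95}
extended them to the Hall--Littlewood functions $P_\la(x;t)$ as
\begin{subequations}
\begin{equation}\label{all}
\sum_{\la} P_{\la}(x;t)=
\prod_{i\geq 1}\frac{1}{1-x_i}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
\end{equation}
and
\begin{equation}\label{even}
\sum_{\la\text{ even}} P_{\la}(x;t)=
\prod_{i\geq 1}\frac{1}{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.
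\end{equation}
\end{subequations}
He also evaluated two weighted sums of the same kind, and another two
are due to Kawanaka \cite{Kawanaka91,Kawanaka99}.

Warnaar \cite[Theorem 1.1]{Warnaar06} placed all six in one family,
whose weights are built from the Rogers--Szeg\H{o} polynomials
\begin{equation*}
H_m(z;t)=\sum_{i=0}^m \qbin{m}{i}_t z^i,\qquad
\qbin{m}{i}_t=\prod_{r=1}^i\frac{1-t^{m-i+r}}{1-t^r}.
\end{equation*}
Write $l(\la)$ for the number of parts of $\la$ and $m_k(\la)$ for the
number of parts equal to $k$. Split $\la$ into its even parts $\lae$
and its odd parts $\lao$, and put
$h_\la(z;t)=\prod_{k\geq 1}H_{m_k(\la)}(z;t)$.

\begin{theorem}[Warnaar]\label{thm}
As formal power series in finitely or infinitely many variables
$x_1,x_2,\dots$,
\begin{multline}\label{main}
\sum_{\la} a^{l(\lao)} h_{\lae}(ab;t)h_{\lao}(b/a;t)P_{\la}(x;t)\\
=\prod_{i\geq 1}\frac{(1+ax_i)(1+bx_i)}{(1-x_i)(1+x_i)}
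\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.
\end{multline}
\end{theorem}

The coefficients on both sides are polynomials in $a$, $b$ and $t$, so
these parameters may be specialized freely. Macdonald's four sums are
the cases $(a,b)=(1,0)$, $(0,0)$, $(1,-1)$ and $(1,-t)$. Kawanaka's
are $(1,t^{1/2})$ and $(t^{1/2},-t^{1/2})$. At $t=0$ one obtains a Schur
function identity of Jouhet and Zeng \cite{JZ01}.

\medskip

Several proofs of Theorem~\ref{thm} are known. Warnaar takes the case
$a=b=0$, that is \eqref{even}, as given, and inserts $a$ and $b$ by two
applications of the Pieri rule for vertical strips. In
\cite{Macdonald95} the identity \eqref{even} is in turn deduced from
\eqref{all}, whose proof rests on the branching rule and on the Pieri
rule for horizontal strips.

Later proofs obtain \eqref{main} from more general results, at the cost
of more machinery. Venkateswaran \cite{V12} recovers it as a limit of an
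integral, which she evaluates using Pfaffians, Gustafson's integral and
a Pieri rule. Rains and Warnaar \cite{RW21} prove a bounded version
using Macdonald--Koornwinder theory. Gavrilova and Korotkikh
\cite{GK26} extend \eqref{main} to spin Hall--Littlewood functions by
means of lattice models and reflection equations, and report a similar
approach in the revised work of Chen and Ding \cite{CD21}.

\medskip

Our proof starts from the product rather than the sum. Let
\begin{equation*}
f(z)=\frac{(1+az)(1+bz)}{1-z^2}=1+\sum_{k\geq 1}f_kz^k,
\qquad
f_k=\begin{cases} a+b & \text{$k$ odd,}\\ 1+ab & \text{$k$ even,}
\end{cases}
\end{equation*}
and \emph{define} $w_\la$ by
\begin{equation}\label{wdef}
\prod_{i\geq 1}f(x_i)\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
=\sum_\la w_\la P_\la(x;t).
\end{equation}
Denote by $(k^m,\mu)$ the partition consisting of $m$ parts equal to
$k$ followed by the parts of $\mu$.

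\begin{proposition}\label{prop}
Let $k,m\geq 1$ and let $\mu$ be a partition with $\mu_1<k$. Then
\begin{equation}\label{rec}
w_{(k^m,\mu)}=f_k\,w_{(k^{m-1},\mu)}-ab(1-t^{m-1})\,w_{(k^{m-2},\mu)},
\end{equation}
where the last term is absent if $m=1$.
\end{proposition}

This is the recurrence of the Rogers--Szeg\H{o} polynomials, so
Theorem~\ref{thm} follows at once. To prove it we write $w_\la$ as a
Laurent coefficient of an explicit product, and expand that product in
partial fractions in $x_1$. The poles $x_1=\pm1$ give the first term of
\eqref{rec} and the poles $x_1=1/x_j$ give the second. From
Hall--Littlewood theory we assume only the definition of the $P_\la$
and the fact that they form a stable homogeneous basis. In particular,
\eqref{all} and \eqref{even} are consequences of the argument rather
than ingredients.

The tools themselves are not new. The formula for extracting
coefficients, Lemma~\ref{lem} below, is a form of Hall--Littlewood
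orthogonality, dual to the raising operator formula
\cite[Ch.~III, (2.15)]{Macdonald95}. We include a short proof; another
term-by-term proof is in \cite[Section~3]{V12}. Our use of partial
fractions and iterated Laurent series follows Gessel and Xin
\cite{GX06}. The closest calculations known to us are those of
Venkateswaran \cite{V12,V12b}, who evaluates Hall--Littlewood integrals
by eliminating one variable at a time. In \cite{V12b}, as here, two
fixed poles give a simple contribution, and each pole that depends on a
second variable is handled by integrating over that variable. What
appears to be new is the direct derivation of \eqref{rec} from the
product, and the resulting proof of \eqref{main}.

\medskip

Section~\ref{sec2} fixes notation and states the extraction formula.
All proofs are in Section~\ref{sec3}.

\section{Hall--Littlewood functions}\label{sec2}

We work over $\F=\mathbb Q(a,b,t)$. Let $x=(x_1,\dots,x_n)$, and for
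$\alpha\in\Z^n$ put $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. A
partition $\mu$ with $l(\mu)\leq n$ is padded with zeros and regarded
as an element of $\Z^n$. Its Hall--Littlewood polynomial is
\begin{equation}\label{Pdef}
P_\mu(x;t)=\sum_{\alpha}x^\alpha
\prod_{\alpha_i>\alpha_j}\frac{x_i-tx_j}{x_i-x_j},
\end{equation}
where $\alpha$ runs over the distinct rearrangements of $\mu$. For
$l(\mu)>n$ one sets $P_\mu(x;t)=0$.

We use the following basic facts
\cite[Ch.~III.1--2]{Macdonald95}. Each $P_\mu$ is a symmetric
polynomial, homogeneous of degree $|\mu|=\sum_i\mu_i$, and
\[
P_\mu(x_1,\dots,x_n,0;t)=P_\mu(x_1,\dots,x_n;t).
\]
The resulting symmetric functions in infinitely many variables form a
basis of the ring of symmetric functions. Thus \eqref{wdef} determines
the $w_\la$, and it holds with the same $w_\la$ in any finite number of
variables.

Rational functions of $x$ are identified with their expansions in the
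field of iterated Laurent series $\F((x_1))\cdots((x_n))$.
Informally, we expand in the region $1\gg|x_1|\gg\dots\gg|x_n|$.
Concretely, for $c\in\F$ we have $1/(1-cM)=\sum_{r\geq0}c^rM^r$
whenever $M$ is one of the monomials
\[
x_i,\qquad x_ix_j\quad(i\leq j),\qquad x_j/x_i\quad(i<j).
\]
This rule depends only on the relative order of the variables. We write
$[x^\alpha]$ for the coefficient of $x^\alpha$. It may be extracted one
variable at a time, in any order, and $[x_j^r]$ commutes with
multiplication by any series free of $x_j$.

\begin{lemma}\label{lem}
For partitions $\la$ and $\mu$ with at most $n$ parts,
\begin{equation}\label{extract}
[x^\la]\;P_\mu(x;t)\prod_{1\leq i<j\leq n}\frac{1-x_j/x_i}{1-tx_j/x_i}
=\delta_{\la\mu}.
\end{equation}
\end{lemma}

\section{Proofs}\label{sec3}

We deduce the theorem from the proposition, the proposition from the
lemma, and the lemma from the definition \eqref{Pdef}.

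\subsection{Proof of Theorem~\ref{thm}}

With $H_{-1}=0$ and $H_0=1$, the Rogers--Szeg\H{o} polynomials satisfy
the classical recurrence
\begin{equation*}
H_m(z;t)=(1+z)H_{m-1}(z;t)-z(1-t^{m-1})H_{m-2}(z;t),\qquad m\geq1.
\end{equation*}
Indeed, after taking the coefficient of $z^i$ and dividing by
$\qbin{m}{i}_t/(1-t^m)$, this reads
\[
1-t^m=(1-t^{m-i})+(1-t^i)-(1-t^{m-i})(1-t^i).
\]
Comparison with \eqref{rec} gives, by induction on $m$,
\begin{equation*}
w_{(k^m,\mu)}=w_\mu\times
\begin{cases}
a^mH_m(b/a;t) & \text{$k$ odd,}\\
H_m(ab;t) & \text{$k$ even.}
\end{cases}
\end{equation*}
The empty partition has coefficient $1$ in \eqref{wdef}. Removing the
parts of $\la$ one size at a time, we therefore find
$w_\la=a^{l(\lao)}h_{\lae}(ab;t)h_{\lao}(b/a;t)$. \qed

\subsection{Proof of Proposition~\ref{prop}}

Put
\begin{equation*}
g(z,y)=\frac{1-tyz}{1-yz}\cdot\frac{1-y/z}{1-ty/z},
\qquad
K(x_1,\dots,x_n)=\prod_{i=1}^nf(x_i)\prod_{1\leq i<j\leq n}g(x_i,x_j).
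\end{equation*}
By inspection,
\begin{equation}\label{g}
g(\pm1,y)=1,\qquad g(1/z,y)=\frac{1}{g(z,y)},\qquad
\frac{g(z,y)}{g(y,z)}=\frac{t-y/z}{1-ty/z}.
\end{equation}
Take \eqref{wdef} in $n$ variables and multiply it by the product in
\eqref{extract}. That product is homogeneous of degree zero, so
Lemma~\ref{lem} may be applied degree by degree. It shows that
\begin{equation}\label{wK}
w_\la=[x^\la]\,K(x_1,\dots,x_n)\qquad\text{whenever $l(\la)\leq n$.}
\end{equation}

Now let $\la=(k^m,\mu)$ and $n=l(\la)$. Write $K_1$ for $K$ with the
variable $x_1$ omitted, and $K_{1j}$ for $K$ with both $x_1$ and $x_j$
omitted. Then $K=R(x_1)K_1$, where
\[
R(z)=f(z)\prod_{j=2}^n g(z,x_j).
\]
The function $R(z)$ is finite at infinity and has only simple poles,
at $\pm1$, $1/x_j$ and $tx_j$. By the first equation of \eqref{g},
$R(z)-f(z)$ has no poles at $\pm1$. Hence
\begin{equation}\label{pf}
R(z)=f(z)+A+\sum_{j=2}^n
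\Bigl(\frac{B_j}{1-zx_j}+\frac{C_j}{z-tx_j}\Bigr)
\end{equation}
with $A,B_j,C_j\in\F(x_2,\dots,x_n)$. The expansion of $1/(x_1-tx_j)$
contains only negative powers of $x_1$. Since $k\geq1$, neither $A$ nor
the $C_j$ contribute to the coefficient of $x_1^k$, and
\begin{equation}\label{x1}
[x_1^k]\,K=f_kK_1+\sum_{j=2}^n x_j^kB_jK_1.
\end{equation}

To find $B_j$, multiply \eqref{pf} by $1-zx_j$ and set $z=1/x_j$. Using
the second equation of \eqref{g} and $(1-y^2)f(1/y)=-(a+y)(b+y)$, we get
\begin{equation*}
B_j=-(1-t)\,\frac{(a+x_j)(b+x_j)}{1-tx_j^2}
\prod_{i\neq1,j}\frac{1}{g(x_j,x_i)}.
\end{equation*}
On the other hand,
\[
K_1=K_{1j}\,f(x_j)\prod_{1<i<j}g(x_i,x_j)\prod_{i>j}g(x_j,x_i).
\]
In the product $B_jK_1$ the factors with $i>j$ cancel, and the third
equation of \eqref{g} leaves
\begin{equation*}
B_jK_1=-(1-t)K_{1j}\,\frac{(a+x_j)(b+x_j)f(x_j)}{1-tx_j^2}
\prod_{1<i<j}\frac{t-x_j/x_i}{1-tx_j/x_i}.
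\end{equation*}
This series contains no negative powers of $x_j$, and its coefficient
of $x_j^0$ is $-ab(1-t)t^{j-2}K_{1j}$. As $\la_j=k$ for $j\leq m$ and
$\la_j<k$ for $j>m$, it follows that
\begin{equation*}
[x_j^{\la_j}]\;x_j^kB_jK_1=
\begin{cases}
-ab(1-t)t^{j-2}K_{1j} & \text{if $j\leq m$,}\\
0 & \text{if $j>m$.}
\end{cases}
\end{equation*}
Finally, take the coefficient of $x_2^{\la_2}\cdots x_n^{\la_n}$ in
\eqref{x1}, and apply \eqref{wK} to $K$, $K_1$ and $K_{1j}$. The result
is
\begin{equation*}
w_{(k^m,\mu)}=f_k\,w_{(k^{m-1},\mu)}
-ab(1-t)\sum_{j=2}^m t^{j-2}\,w_{(k^{m-2},\mu)},
\end{equation*}
which is \eqref{rec}. \qed

\subsection{Proof of Lemma~\ref{lem}}

Multiply \eqref{Pdef} by the product in \eqref{extract}. The factors
with $i<j$ and $\alpha_i>\alpha_j$ cancel, leaving
\begin{equation*}
\sum_\alpha x^\alpha
\prod_{\substack{i<j\\ \alpha_i=\alpha_j}}\frac{1-x_j/x_i}{1-tx_j/x_i}
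\prod_{\substack{i<j\\ \alpha_i<\alpha_j}}\frac{t-x_j/x_i}{1-tx_j/x_i}.
\end{equation*}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\Z^n$, and
suppose that $x^\la$ occurs in the term indexed by $\alpha$. Then
$\la-\alpha$ is a sum of vectors $\epsilon_j-\epsilon_i$ with $i<j$ and
$\alpha_i\leq\alpha_j$. For each of these vectors,
\[
(\la-\alpha)\cdot(\epsilon_j-\epsilon_i)
=(\la_j-\la_i)+(\alpha_i-\alpha_j)\leq0.
\]
Adding these inequalities gives $(\la-\alpha)\cdot(\la-\alpha)\leq0$.
Hence $\alpha=\la$, which forces $\mu=\la$. For $\alpha=\la$ the second
product is empty and the first has constant term $1$. \qed

\end{document}
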